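\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathscr C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\orig}{\mathbf 0}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbf 1}
\newcommand{\bigO}{\mathcal O}

\title{The Critical Intensity of the Random Connection Model\\ without the Lace Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the high-dimensional expansion of the critical intensity of the random
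connection model, to the precision considered by Dickson and Heydenreich. The proof uses no lace
expansion, and it applies to every integrable symmetric connection function. It also shows that one
term of their formula has to be corrected: as stated, the formula fails for the hyper-cube model.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Percolation thresholds can rarely be computed, but in high dimensions they can often be expanded. On
$\mathbb Z^d$ this was done in \cite{HS95} for bond percolation and in \cite{HM22} for site
percolation. Dickson and Heydenreich \cite{DH} treated the continuum. Their argument starts from the
lace expansion and infrared bound of \cite{HHLM}, and then estimates the first lace expansion
coefficients from above and from below.

We replace all of this by two short arguments. The first bounds convolutions of the two-point function
up to the critical point, using two classical differential inequalities and the sharp Hausdorff--Young
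inequality. The second is an inclusion--exclusion identity involving six small graphs.

\subsection{The Model}
A \emph{connection function} is a measurable $\varphi\colon\R^d\to[0,1]$ with $\varphi(x)=\varphi(-x)$
and $0<q:=\int\varphi(x)\dd x<\infty$. The random connection model (RCM) is the graph $\xi$ whose
vertices form a Poisson process of intensity $\lambda$ on $\R^d$, and in which each pair $x,y$ is an edge
independently with probability $\varphi(x-y)$. The \emph{critical intensity} $\lambda_c$ is the infimum
of those $\lambda$ for which $\xi$ has an infinite component. Penrose \cite{Pen91} proved that
$q\lambda_c\ge1$. Meester, Penrose and Sarkar \cite{MPS97} proved that $q\lambda_c\to1$ as $d\to\infty$
for a class of radial connection functions.

\subsection{Results}
All graphs are simple. For a connected graph $F$ on $\{0,\dots,n\}$, put
\begin{equation}\label{eq:w}
 w(F):=q^{-n}\int\prod_{ij\in E(F)}\varphi(x_i-x_j)\dd x_1\cdots\dd x_n,\qquad x_0=\orig .
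\end{equation}
By translation invariance it does not matter which vertex is placed at the origin. Let $C_m$ be the cycle
and $K_m$ the complete graph on $m$ vertices. Let $\Theta_{abc}$ consist of two vertices joined by three
internally disjoint paths of lengths $a,b,c$. We call $\Theta_{122}$, which is $K_4$ minus an edge, the
\emph{diamond}. With $\star$ denoting convolution, set
\begin{gather*}
 \ell_m:=w(C_m)=q^{1-m}\varphi^{\star m}(\orig),\qquad
 \theta_{abc}:=w(\Theta_{abc})=q^{2-a-b-c}\int\varphi^{\star a}\,\varphi^{\star b}\,\varphi^{\star c}\dd x,\\
 \kappa:=w(K_4),\qquad \eps:=\ell_6+\theta_{123}+\theta_{222}.
\end{gather*}

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ such that, for every $d\ge d_0$ and every connection function on
$\R^d$,
\begin{equation}\label{eq:main}
 q\lambda_c=1+\ell_3+\frac32\ell_4+2\ell_5-\frac72\theta_{122}+\kappa+2\ell_3^2
 +\bigO\big(\ell_3\ell_4+\ell_3^3+\eps\big).
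\end{equation}
The implied constant is absolute.
\end{theorem}

\paragraph{Comparison with the Original Statement.}
Theorem~1.4 of \cite{DH} (we quote the arXiv version) makes two sets of assumptions on $\varphi$, called
A and B, which are not needed here. Its error term is the one in \eqref{eq:main}. However, it has
$-\frac52\theta_{122}$ where \eqref{eq:main} has $-\frac72\theta_{122}+\kappa$. Theorem~\ref{thm:main}
therefore proves the formula of \cite{DH} whenever $\theta_{122}-\kappa$ is absorbed by the error term,
and disproves it otherwise. The second case does occur under Assumptions A and B, as we see next. So
\emph{the original statement is false in general, and \eqref{eq:main} is its corrected form.}

\subsection{Applications}
For the hyper-cube model, $\varphi$ is the indicator of $[-L/2,L/2]^d$. The diagrams are evaluated in
Appendix~\ref{app}, and Theorem~\ref{thm:main} gives the following.

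\begin{corollary}\label{cor:cube}
In the hyper-cube model, as $d\to\infty$,
\[
 L^d\lambda_c=1+\Big(\frac34\Big)^d+\frac32\Big(\frac23\Big)^d+2\Big(\frac{115}{192}\Big)^d
 -\frac72\Big(\frac7{12}\Big)^d+2\Big(\frac9{16}\Big)^d+\bigO\Big(\Big(\frac{11}{20}\Big)^d\Big).
\]
\end{corollary}

This model satisfies Assumptions A and B, and $\frac7{12}>\frac{11}{20}$. Hence
Corollary~\ref{cor:cube} contradicts the coefficient $-\frac52$ in \cite[Theorem~1.4 and
Corollary~1.7]{DH}. The corollaries of \cite{DH} for the hyper-sphere, Gaussian and Cauchy models are
unaffected, because $0\le\kappa\le\theta_{122}$ and their error terms are at least of order
$\theta_{122}$.

\subsection{Discussion}
The discrepancy can be traced to the lower bound on the first lace expansion coefficient in
\cite[Section~3.2]{DH}. The event $\mathcal G_2$ used there allows the middle vertex of a two-step path
to be pivotal and also to be removed by the thinning. The definition of the coefficient excludes such
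configurations, and to leading order their weight is $\theta_{122}-\kappa$. Appendix~\ref{app} contains
two independent checks of our coefficients.

Several ingredients below are due to others. The inequalities of Lemma~\ref{lem:diff} go back to
Aizenman and Newman \cite{AN84}, and versions for the RCM appear in \cite{HHLM}. The plan of running a
continuity argument on such inequalities, in place of a lace expansion, is that of Duminil-Copin, Markar,
Panis and Slade \cite{DMPS}; see also \cite{DP}. They work on $\mathbb Z^d$ and close the argument with
random walk estimates. The polynomial $M$ in Proposition~\ref{prop:chi} consists of terms of the density
expansion of the direct-connectedness function, for which see \cite{CDF77,Tor12,JKM}.

There are two steps that we have not found in earlier work. One is the use of the sharp Hausdorff--Young
inequality to close the continuity argument; this is what removes all assumptions on $\varphi$. The other
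is the block identity of Section~\ref{sec:blocks}, which controls the truncated density expansion all the
way to $\lambda_c$. Our method does not give the infrared bound, and we do not optimise $d_0$.

\section{Preliminaries}

Replacing $\varphi(x)$ by $\varphi(q^{1/d}x)$ changes neither $q\lambda_c$ nor any $w(F)$, so we assume
that $q=1$. The letter $C$ stands for an absolute constant that may change from line to line.

Let $\xi^{x_1,\dots,x_n}$ be the RCM with vertices added at $x_1,\dots,x_n$, with their edges drawn
independently by the usual rule. Paths are self-avoiding. Let $\C$ be the component of $\orig$ in
$\xi^{\orig}$, let $|\C|$ be its number of vertices, and put
\[
 \tau(x):=\Prob_\lambda(\orig\leftrightarrow x\text{ in }\xi^{\orig,x}),\qquad
 t:=\int\tau(x)\dd x,\qquad \chi:=\E_\lambda|\C|,\qquad P_m:=\tau^{\star m}(\orig)\quad(m\ge2).
\]
Let $W(F)$ be the integral \eqref{eq:w} with $\tau$ in place of $\varphi$. All these quantities are
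non-decreasing in $\lambda$, which we show in the notation only when necessary. At $\lambda=0$ we have
$\tau=\varphi$, $t=1$, $W(F)=w(F)$ and $P_m=\ell_m$, where $\ell_2:=\int\varphi^2\le1$. We quote four
general results.

\paragraph{Mecke's Equation.} For measurable $f\ge0$, summing over $n$-tuples of distinct Poisson points,
\[
 \E_\lambda\sum_{x_1,\dots,x_n}f(\xi,x_1,\dots,x_n)
 =\lambda^n\int\E_\lambda f(\xi^{x_1,\dots,x_n},x_1,\dots,x_n)\dd x_1\cdots\dd x_n .
\]
The same holds if further vertices have been added; see \cite[Chapter~4]{LP} and
\cite[Section~2]{HHLM}. In particular $\chi=1+\lambda t$.

\paragraph{BK Inequality.} Let $F$ be a graph on $\{0,\dots,n\}$ and let $x_0,\dots,x_n$ be distinct.
Consider the event that, for each $ij\in E(F)$, there is a path from $x_i$ to $x_j$ in
$\xi^{x_0,\dots,x_n}$, and that the interiors of these paths are disjoint sets of Poisson points. Its
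probability is at most $\prod_{ij\in E(F)}\tau(x_i-x_j)$. This is \cite[Theorem~2.1]{HHLM}, applied
repeatedly in a bounded region that then increases to $\R^d$.

\paragraph{Sharpness.} We have $0<\lambda_c<\infty$, and $\chi(\lambda)<\infty$ if and only if
$\lambda<\lambda_c$. See \cite{Mee95} for radially non-increasing $\varphi$, and \cite{CD} or
\cite[Theorem~1.2]{CL} for general $\varphi$. By monotone convergence, $\chi(\lambda)\uparrow\infty$ as
$\lambda\uparrow\lambda_c$.

\paragraph{Sharp Hausdorff--Young Inequality.} Write $\hat f(k)=\int e^{ik\cdot x}f(x)\dd x$ and
$\gamma:=(16/27)^{d/2}$. Then \cite{Bab61,Bec75}
\[
 \int|\hat f(k)|^4\frac{\mathrm dk}{(2\pi)^d}\le\gamma\,\|f\|_{4/3}^4 .
\]

Let $f\ge0$ be bounded, integrable and symmetric. Then $\hat f$ is real, and
$f^{\star m}(\orig)=(2\pi)^{-d}\int\hat f^{\,m}\dd k$ for $m\ge2$. H\"older's inequality gives
$\|f\|_{4/3}^4\le\|f\|_1^2\|f\|_2^2$, and so
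\begin{equation}\label{eq:gain}
 f^{\star4}(\orig)\le\gamma\,\|f\|_1^2\,f^{\star2}(\orig).
\end{equation}
Taking $f=\varphi$, and using $|\hat\varphi|\le1$ and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:ell}
 \ell_m\le\ell_4\le\gamma\ \ (m\ge4),\qquad \ell_m\le\ell_6\ \ (m\ge6),\qquad
 \ell_3^2\le\ell_2\ell_4\le\gamma,\qquad \ell_4^2\le\ell_2\ell_6\le\ell_6 .
\end{equation}

For an edge $e$ of $F$, let $F^e$ be the graph obtained by subdividing $e$ once.

\begin{lemma}\label{lem:diff}
The functions $t$, $P_m$ and $W(F)$ are locally absolutely continuous in $\lambda\in[0,\lambda_c)$, and
almost everywhere
\[
 P_m'\le mP_{m+1},\qquad W(F)'\le\sum_{e\in E(F)}W(F^e),\qquad t'\ge t^2-\chi^2P_3 .
\]
\end{lemma}

\begin{proof}
Let $p_\lambda(x,y)$ be the probability that $x$ and $y$ are connected in $\xi^{\orig,x,y}$ but not in
$\xi^{x,y}$. The BK inequality gives $p(x,y)\le\tau(x)\tau(y)$. For $\lambda<\lambda_c$ we have
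\begin{equation}\label{eq:russo}
 \tau_\lambda(x)=\varphi(x)+\int_0^\lambda\!\!\int p_s(-u,x-u)\dd u\dd s .
\end{equation}
Indeed, if the Poisson points are restricted to a bounded region, this is the Margulis--Russo formula
\cite[Theorem~19.1]{LP}. As the region increases to $\R^d$, it persists by dominated convergence.
Thus $0\le\partial_\lambda\tau\le\tau\star\tau$. Every diagram is bounded by a power of $t<\infty$, so the
product rule and Tonelli's theorem give absolute continuity and the first two inequalities. They also give
$t'=\iint p(x,y)\dd x\dd y$.

It remains to bound $p(x,y)$ from below. Let $A$ be the component of $x$ in $\xi^x$, which is finite.
Given $A$, the rest of $\xi^x$ is an RCM whose vertices have intensity
$\lambda\prod_{v\in A}(1-\varphi(\cdot-v))$. This standard fact (cf.\ \cite{MPS97,HHLM}) follows from
Mecke's equation, because conditioning on the absence of edges to a given finite set thins the Poisson
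process in this way. We may therefore generate the rest as follows. Take an independent copy
$\tilde\xi^{\orig,y}$, draw edges independently between its vertices and $A$, and delete the Poisson
points that receive such an edge. Write $z\sim A$ if $z$ receives one. Then
\begin{align*}
 \tau(x)\tau(y)&=\Prob\big(\orig\sim A,\text{ and }\tilde\xi^{\orig,y}\text{ has a path from $\orig$ to $y$}\big),\\
 p(x,y)&=\Prob\big(\orig\sim A,\text{ and }\tilde\xi^{\orig,y}\text{ has a path from $\orig$ to $y$
 with no vertex $z\ne\orig$ such that $z\sim A$}\big).
\end{align*}
Put $\sigma(x,z):=\Prob(\orig\sim A,\ z\sim A)$. If the first event occurs and the second does not, then a
path from $\orig$ to $y$ has a vertex $z\sim A$ that is either $y$ or a Poisson point. By Mecke's equation
and the BK inequality,
\[
 \tau(x)\tau(y)-p(x,y)\le\tau(y)\sigma(x,y)+\lambda\int\tau(z)\tau(y-z)\sigma(x,z)\dd z .
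\]
On the event defining $\sigma(x,z)$, there are paths from $x$ to $\orig$ and to $z$ that branch either at
$x$ or at a Poisson point $v$. The same two tools give
\[
 \sigma(x,z)\le\tau(x)\tau(x-z)+\lambda\int\tau(x-v)\tau(v)\tau(v-z)\dd v ,
\]
so that $\int\sigma(x,z)\dd x\le\chi\,\tau^{\star2}(z)$. Integrating the previous bound over $x$ and $y$
yields $t^2-t'\le\chi^2\int\tau(z)\tau^{\star2}(z)\dd z=\chi^2P_3$.
\end{proof}

The next proposition takes the place of the infrared bound. The idea is that \eqref{eq:gain} forces $P_8$
to grow so slowly that it is integrable up to $\lambda_c$. This bounds all the shorter polygons.

\begin{prop}\label{prop:polygons}
There is an absolute constant $d_0$ such that, if $d\ge d_0$, then $\lambda_c\le2$ and
\[
 P_2\le C,\qquad P_6\le C\ell_6\qquad\text{for all }\lambda<\lambda_c .
\]
\end{prop}

\begin{proof}
Applying \eqref{eq:gain} to $f=\tau^{\star4}$ gives $P_{16}\le\gamma t^8P_8$. By H\"older's inequality in
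Fourier space,
\begin{equation}\label{eq:nine}
 P_9\le P_8^{7/8}P_{16}^{1/8}\le\gamma^{1/8}\,tP_8 .
\end{equation}
Take $d$ so large that $\gamma^{1/8}\le1/32$. Suppose that $\lambda^*<\min\{\lambda_c,3\}$ satisfies
$P_3(\lambda^*)\le1/32$. On $[0,\lambda^*]$ we have $\chi=1+\lambda t\le4t$, so Lemma~\ref{lem:diff} gives
\[
 t'\ge t^2/2 .
\]
Thus $0<1/t\le1-\lambda/2$, which shows that $\lambda^*<2$. Moreover, by \eqref{eq:nine},
\[
 P_8'\le8P_9\le\frac t4\,P_8\le\frac{t'}{2t}\,P_8 .
\]
Hence $P_8/\sqrt t$ is non-increasing, and
\[
 \int_0^{\lambda^*}P_8\dd\lambda\le\ell_8\int_0^{\lambda^*}\sqrt t\;\frac{2t'}{t^2}\dd\lambda\le4\ell_8 .
\]
Now integrate $P_m'\le mP_{m+1}$ for $m=7,6,\dots,2$ in turn. This gives
\begin{equation}\label{eq:poly}
 P_m(\lambda^*)\le C(\ell_m+\dots+\ell_8),\qquad 2\le m\le7 .
\end{equation}
By \eqref{eq:ell}, it follows that $P_3(\lambda^*)\le C\gamma^{1/2}\le1/64$ if $d_0$ is large enough.

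So $P_3$ takes no value in $(1/64,1/32]$ on the interval $[0,\min\{\lambda_c,3\})$. It is continuous and
starts at $\ell_3\le\gamma^{1/2}\le1/64$, so it stays at most $1/64$. The argument above therefore applies
to every $\lambda^*$ in this interval. Since it gave $\lambda^*<2$, we have $\lambda_c\le2$. The two bounds
follow from \eqref{eq:poly} and \eqref{eq:ell}.
\end{proof}

\section{Block Expansion}\label{sec:blocks}

From now on $d\ge d_0$ and $\lambda<\lambda_c$. In particular $\lambda\le2$, and $\C$ is almost surely
finite. The aim of this section is the following estimate.

\begin{prop}\label{prop:chi}
Let $b:=\frac32\ell_4-\frac72\theta_{122}+\kappa$ and
$M(\lambda):=\lambda-\ell_3\lambda^2-b\lambda^3-2\ell_5\lambda^4$. Then
\[
 \Big|1-\frac1{\chi(\lambda)}-M(\lambda)\Big|\le C\eps\qquad\text{for all }\lambda<\lambda_c .
\]
\end{prop}

We deduce the theorem first, and then prove the proposition in Sections~\ref{sec:small}
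and~\ref{sec:large}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Letting $\lambda\uparrow\lambda_c$ gives $M(\lambda_c)=1+\bigO(\eps)$. Thus $u:=\lambda_c-1\in[-1,1]$
satisfies
\begin{equation}\label{eq:u}
 u=\ell_3(1+u)^2+b(1+u)^3+2\ell_5(1+u)^4+\bigO(\eps).
\end{equation}
Since $\varphi\le1$ and $\varphi^{\star2}\le1$, we have $\kappa\le\theta_{122}\le\ell_4$,
$\theta_{222}\le\ell_4$ and $\theta_{123}\le\ell_5$. By \eqref{eq:ell}, each of $b$, $\ell_5$ and $\eps$ is
therefore $\bigO(\ell_4)$. So \eqref{eq:u} gives first $u=\bigO(\ell_3+\ell_4)$, and then
$u=\ell_3+\bigO(\ell_3^2+\ell_4)$. Inserting this into \eqref{eq:u} once more gives
\[
 u=\ell_3+2\ell_3^2+b+2\ell_5+\bigO\big(\ell_3^3+\ell_3\ell_4+\ell_4^2+\eps\big).
\]
As $\ell_4^2\le\ell_6\le\eps$, this is \eqref{eq:main}.
\end{proof}

We use some textbook graph theory \cite[Section~3.1]{Die}. A \emph{block} of a graph is a subgraph that is
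maximal among those that are single edges or $2$-connected. Each subgraph of either kind lies in exactly
one block. An \emph{ear} of a subgraph $H$ is a path that joins two distinct vertices of $H$ and has no
edge or interior vertex in $H$. Let $B$ be $2$-connected, and let $H\subsetneq B$ be an edge or
$2$-connected. Then $H$ has an ear in $B$, which can be chosen to have an interior vertex if $H$ misses a
vertex of $B$. Adding an ear to $H$ gives a $2$-connected graph.

\begin{definition}
The graphs $K_2$, $C_3$, $C_4$, $C_5$, $\Theta_{122}$ and $K_4$ are \emph{small}. All other $2$-connected
graphs are \emph{large}. Equivalently, a $2$-connected graph is large if it has at least five vertices and
is not $C_5$. For distinct vertices $u,v$ of a small graph $H$, put
\[
 c(H,u,v):=\begin{cases}
 1&\text{if $H=K_2$, or $H$ is a diamond and $u,v$ are adjacent,}\\
 -1&\text{if $H$ is a cycle,}\\
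 2&\text{if $H$ is a diamond and $u,v$ are not adjacent,}\\
 -2&\text{if $H=K_4$.}
 \end{cases}
\]
For a vertex $z\ne\orig$ of $\C$, define
\[
 X(z):=\sum_{H}\ \sum_{v\in V(H)\setminus\{\orig\}}c(H,\orig,v)\,\Id\{v\leftrightarrow z\text{ off }H\}.
\]
Here $H$ ranges over the small subgraphs of $\C$ that contain $\orig$, induced or not. The condition
``$v\leftrightarrow z$ off $H$'' means that some path from $v$ to $z$, possibly of length zero, meets $H$
only in $v$.
\end{definition}

We show that $\sum_zX(z)$ has mean exactly $M(\lambda)\chi$, and that it equals $|\C|-1$ unless $\orig$
lies in a large block.

\subsection{Small Blocks}\label{sec:small}

\begin{lemma}\label{lem:mean}
$\E_\lambda\sum_{z}X(z)=M(\lambda)\chi$.
\end{lemma}

\begin{proof}
Fix a small graph $H$ with $n+1$ vertices, and two distinct vertices $u,v$ of $H$. We count the embeddings
of $H$ into $\xi^\orig$ that send $u$ to $\orig$, each together with a vertex $z$ that is connected to the
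image of $v$ off the image of $H$. By Mecke's equation, the images of the vertices of $H$ may be treated as
added points. If $v$ is sent to $x$, then the admissible $z$ are exactly the vertices of the component of
$x$ in $\xi^x$. This component has mean size $\chi$, and it is independent of the edges between the added
points. The expected count is therefore $\lambda^nw(H)\chi$.

A copy of $H$ through $\orig$, with one further distinguished vertex, arises from exactly
$|\mathrm{Aut}\,H|$ choices of $u$, $v$ and the embedding. So $H$ contributes $\lambda^nw(H)\chi$ times
$|\mathrm{Aut}\,H|^{-1}\sum_{u\ne v}c(H,u,v)$, where the sum is over ordered pairs. This factor equals
\[
 \frac22=1\ \text{ for }K_2,\qquad -\frac{m(m-1)}{2m}=-\frac{m-1}2\ \text{ for }C_m,\qquad
 \frac{10+2\cdot2}4=\frac72\ \text{ for }\Theta_{122},\qquad -\frac{2\cdot12}{24}=-1\ \text{ for }K_4 .
\]
These are the coefficients in $M$.
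\end{proof}

Let $N$ be the number of small subgraphs of $\C$ that contain $\orig$ and lie in a large block of $\C$.

\begin{lemma}\label{lem:identity}
For every vertex $z\ne\orig$ of $\C$ we have $|X(z)-1|\le9N$.
\end{lemma}

\begin{proof}
All paths from $\orig$ to $z$ begin in the same block $B$, stay in $B$ up to the same vertex $y\ne\orig$,
and do not return to $B$. Suppose that $(H,v)$ contributes to $X(z)$. A path in $H$ from $\orig$ to $v$,
continued off $H$ to $z$, is a path from $\orig$ to $z$. Its first edge lies in both $H$ and $B$, so
$H\subseteq B$. For $H\subseteq B$, we have $v\leftrightarrow z$ off $H$ if and only if
$v\leftrightarrow y$ off $H$ within $B$. Hence $X(z)$ can be computed inside $B$, with $y$ in place of $z$.

Suppose that $B$ is large. Then $N\ge1$, since $N$ counts the edges of $B$ at $\orig$. Each $H$ contributes
at most $4\cdot2$ in absolute value, so $|X(z)-1|\le8N+1\le9N$.

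Suppose that $B$ is small. We claim that $X(z)=1$. Since $B-\orig$ is connected, the edges at $\orig$
contribute $\deg_B\orig$ in total. A subgraph that contains $y$ contributes only through $v=y$. So
$X(z)=1$ if $B=K_2$, and $X(z)=2-1$ if $B$ is a cycle. If $B$ is a diamond or $K_4$, the only subgraph not
yet covered is a triangle through $\orig$ that misses $y$. It contributes $-1$ for each of its vertices
$v\ne\orig$ that is adjacent to $y$. The contributions are as follows.
\begin{center}
\begin{tabular}{cc|ccccc}
 $B$ & $(\deg_B\orig,\deg_By)$ & edges & triangles & $4$-cycles & diamonds & $K_4$\\\hline
 diamond & $(2,2)$ & $2$ & $-2$ & $-1$ & $2$ & \\
 diamond & $(2,3)$ & $2$ & $-1$ & $-1$ & $1$ & \\
 diamond & $(3,2)$ & $3$ & $-1-1$ & $-1$ & $1$ & \\
 diamond & $(3,3)$ & $3$ & $-1-1$ & $-1$ & $1$ & \\
 $K_4$ & $(3,3)$ & $3$ & $-1-1-2$ & $-3$ & $5\cdot1+2$ & $-2$
\end{tabular}
\end{center}
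Every row sums to $1$.
\end{proof}

\subsection{Bounds on Large Blocks}\label{sec:large}

\begin{lemma}\label{lem:diagrams}
If $F$ is large and has at most six vertices, then $W(F)\le C\eps$.
\end{lemma}

\begin{proof}
Deleting an edge does not decrease $W$, because $\tau\le1$. A vertex of degree at least two can be
integrated out at the cost of a factor $\sup_x\tau^{\star2}(x)\le P_2\le C$. Hence
\begin{equation}\label{eq:delete}
 W(G)\le C\,W(G_0)\quad\text{if $G$ is $2$-connected and a connected subgraph $G_0$ misses at most one
 vertex of $G$.}
\end{equation}

We claim that $F$ contains one of $C_6$, $\Theta_{123}$, $\Theta_{222}$, $\Theta_{223}$. Take a longest
cycle of $F$, and suppose that it is not $C_6$. If it has length five, then it has an ear of length one or
two. The ends of this ear are not neighbours on the cycle, since $F$ is simple and the cycle is longest.
This gives $\Theta_{123}$ or $\Theta_{223}$. If the cycle is shorter, then it has an ear with an interior
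vertex. By maximality, the cycle has length four, and the ear has length two and joins opposite vertices.
This gives $\Theta_{222}$.

By \eqref{eq:delete}, it suffices to treat these four graphs. Proposition~\ref{prop:polygons} gives
$W(C_6)=P_6\le C\ell_6$. For the others we integrate Lemma~\ref{lem:diff} and use $\lambda\le2$ to get
\[
 W(\Theta)\le w(\Theta)+2\sum_{e}W(\Theta^e).
\]
Subdividing an edge of $\Theta_{223}$ gives $\Theta_{233}$ or $\Theta_{224}$. Each has seven vertices and
contains $C_6$, so it contributes at most $C\ell_6$ by \eqref{eq:delete}. The inequalities of H\"older and
Young give
$\theta_{223}\le\|\varphi^{\star2}\|_3^2\,\|\varphi\star\varphi^{\star2}\|_3\le\|\varphi^{\star2}\|_3^3=\theta_{222}$.
Thus $W(\Theta_{223})\le C\eps$. Finally, subdividing an edge of $\Theta_{222}$ or $\Theta_{123}$ gives
either $\Theta_{223}$ or $C_6$ with a chord, and both have been bounded.
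\end{proof}

\begin{lemma}\label{lem:large}
$\E_\lambda\big[N|\C|\big]\le C\eps\chi$.
\end{lemma}

\begin{proof}
The product $N|\C|$ counts pairs $(H,z)$, where $H$ is counted by $N$ and $z$ is a vertex of $\C$. Fix such
a pair. Add ears to $H$ within its block, and stop as soon as the result is large. The result is
$R=H'\cup Q$, where $H'\supseteq H$ is small and $Q$ is the last ear. Take a shortest path from $z$ to $R$,
and call its endpoint $y$.

Mark $y$ and the vertices of $H'$. These are at most six vertices. Then mark further vertices of $Q$ until
either six vertices, or all vertices of $R$, are marked. If $Q$ has interior vertices, then at least one of
them is now marked. Suppressing the unmarked vertices of $R$ therefore gives a simple graph $F$, which
consists of $H'$ and one ear. Either $F$ has six vertices or $F=R$. In both cases $F$ is large and has at
most six vertices.

The edges of $F$, and the connection from $y$ to $z$, are realised in $\xi^\orig$ by paths whose interiors
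are disjoint and avoid the marked vertices and $z$. The pair $(H,z)$ is determined by the positions of the
marked vertices and of $z$, together with the abstract graph $F$, its subgraph $H$, and its vertices
$\orig$ and $y$. There are at most $C$ choices of these abstract data. Fix one, and let $F$ have $n+1\le6$
vertices. By Mecke's equation and the BK inequality, the expected number of possible positions is at most
\[
 \lambda^nW(F)+\lambda^{n+1}W(F)\,t=\lambda^nW(F)\chi ,
\]
where the two terms correspond to $z=y$ and $z\ne y$. Lemma~\ref{lem:diagrams} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
Sum Lemma~\ref{lem:identity} over the $|\C|-1$ vertices $z$ and take expectations. By
Lemmas~\ref{lem:mean} and~\ref{lem:large},
\[
 \big|M(\lambda)\chi-(\chi-1)\big|\le9\,\E_\lambda\big[N|\C|\big]\le C\eps\chi .
\]
Dividing by $\chi$ gives the claim.
\end{proof}

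\appendix
\section{Calculations for the Hyper-Cube}\label{app}

Take $L=1$. Each diagram is the $d$-th power of its value in dimension one. In that dimension
$\varphi^{\star2}(x)=(1-|x|)_+$, while $\varphi^{\star3}(x)$ equals $\frac34-x^2$ for $|x|\le\frac12$ and
$\frac12(\frac32-|x|)_+^2$ otherwise. Integrating products of these functions gives the one-dimensional
values
\[
 \ell_3=\tfrac34,\quad \ell_4=\tfrac23,\quad \ell_5=\tfrac{115}{192},\quad \ell_6=\tfrac{11}{20},\quad
 \theta_{122}=\tfrac7{12},\quad \theta_{123}=\tfrac{49}{96},\quad \theta_{222}=\tfrac12 ,
\]
as in \cite[Appendix~A.2]{DH}. Four points form a $K_4$ when the other three lie within distance $\frac12$
of the leftmost one, so $\kappa=4\cdot2^{-3}=\frac12$. In dimension $d$, each of $\kappa$, $\theta_{123}$,
$\theta_{222}$, $\ell_3\ell_4$ and $\ell_3^3$ is thus at most $(11/20)^d$. This proves
Corollary~\ref{cor:cube}.

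\paragraph{The Assumptions of \cite{DH}.} Assumption (A.1) holds with $g(d)=0.9^d$. Indeed,
$\sup\varphi^{\star m}\le(3/4)^d$ for $m\ge3$, and the set $\{\varphi^{\star2}>g\}$ has volume at most
$\ell_4/g^2\le g$. Assumption (A.2) follows from
$|\hat\varphi(k)|=\prod_j\big|\frac{\sin(k_j/2)}{k_j/2}\big|\le\exp(-\min\{|k|^2,1\}/24)$. Assumption~B holds
because $\ell_6$, $\eps$ and $g$ all decay at exact exponential rates.

\paragraph{Two Checks.} Neither is needed for the proof. In dimension one the mean cluster size is exactly
$\chi=2e^{\lambda/2}-1$, so
\[
 1-1/\chi=\lambda-\tfrac34\lambda^2+\tfrac{13}{24}\lambda^3+\bigO(\lambda^4).
\]
The cubic coefficient of $M$ is $-b=-1+\frac{49}{24}-\frac12=\frac{13}{24}$, in agreement. The formula of
\cite{DH} would give $\frac{11}{24}$. In dimension two, Torquato's Pad\'e estimate
$2^{-d}(1-\ell_3)/(1-2\ell_3-b)$ evaluates to $0.732558$ with our $b$. This is the value listed in
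\cite[Table~II]{TJ12}.

\begin{thebibliography}{99}
\small
\bibitem{AN84} M.~Aizenman and C.~M.~Newman. Tree graph inequalities and critical behavior in percolation
models. \emph{J.~Stat.\ Phys.} 36 (1984), 107--143.
\bibitem{Bab61} K.~I.~Babenko. An inequality in the theory of Fourier integrals. \emph{Izv.\ Akad.\ Nauk
SSSR Ser.\ Mat.} 25 (1961), 531--542.
\bibitem{Bec75} W.~Beckner. Inequalities in Fourier analysis. \emph{Ann.\ of Math.} 102 (1975), 159--182.
\bibitem{CD} A.~Caicedo and M.~Dickson. Critical exponents for marked random connection models.
arXiv:2305.07398.
\bibitem{CL} M.~Chebunin and G.~Last. On strong sharp phase transition in the random connection model.
arXiv:2512.00213.
\bibitem{CDF77} A.~Coniglio, U.~De~Angelis and A.~Forlani. Pair connectedness and cluster size.
\emph{J.~Phys.~A} 10 (1977), 1123.
\bibitem{DH} M.~Dickson and M.~Heydenreich. Expansion of the critical intensity for the random connection
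model. \emph{Combin.\ Probab.\ Comput.} 34 (2025), 158--209. arXiv:2309.08830.
\bibitem{Die} R.~Diestel. \emph{Graph Theory}, 5th edition. Springer, 2017.
\bibitem{DMPS} H.~Duminil-Copin, A.~Markar, R.~Panis and G.~Slade. A random walk approach to
high-dimensional critical phenomena. arXiv:2605.21438.
\bibitem{DP} H.~Duminil-Copin and R.~Panis. An alternative approach for the mean-field behaviour of
spread-out Bernoulli percolation in dimensions $d>6$. Preprint, 2024.
\bibitem{HS95} T.~Hara and G.~Slade. The self-avoiding-walk and percolation critical points in high
dimensions. \emph{Combin.\ Probab.\ Comput.} 4 (1995), 197--215.
\bibitem{HHLM} M.~Heydenreich, R.~van der Hofstad, G.~Last and K.~Matzke. Lace expansion and mean-field
behavior for the random connection model. arXiv:1908.11356.
\bibitem{HM22} M.~Heydenreich and K.~Matzke. Expansion for the critical point of site percolation: the
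first three terms. \emph{Combin.\ Probab.\ Comput.} 31 (2022), 430--454.
\bibitem{JKM} S.~Jansen, L.~Kolesnikov and K.~Matzke. The direct-connectedness function in the random
connection model. arXiv:2010.03826.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press,
2017.
\bibitem{Mee95} R.~Meester. Equality of critical densities in continuum percolation. \emph{J.~Appl.\
Probab.} 32 (1995), 90--104.
\bibitem{MPS97} R.~Meester, M.~D.~Penrose and A.~Sarkar. The random connection model in high dimensions.
\emph{Statist.\ Probab.\ Lett.} 35 (1997), 145--153.
\bibitem{Pen91} M.~D.~Penrose. On a continuum percolation model. \emph{Adv.\ in Appl.\ Probab.} 23 (1991),
536--556.
\bibitem{Tor12} S.~Torquato. Effect of dimensionality on the continuum percolation of overlapping
hyperspheres and hypercubes. \emph{J.~Chem.\ Phys.} 136 (2012), 054106.
\bibitem{TJ12} S.~Torquato and Y.~Jiao. Effect of dimensionality on the continuum percolation of
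overlapping hyperspheres and hypercubes: II. Simulation results and analyses. arXiv:1208.3720.
\end{thebibliography}

\end{document}
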